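# Khrushchev's factorization directly from the definition of the Schur function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cedzich, Grünbaum, Velázquez, Werner and Werner proved that an overlapping factorization of a unitary operator induces a factorization of Schur functions. We prove their theorem in full generality by evaluating the definition of the Schur function on a single vector. No realization formula, series or block inversion is needed. We also give a short proof of their characterization of overlapping factorizations, and derive their Khrushchev formulas for matrix measures directly from the Szegő recursion.

## 1. The theorem, earlier proofs, and what is new

Subspaces are closed, $\dagger$ denotes the adjoint, and $z$ lies in the open unit disk.

Let $U$ be a unitary operator on a Hilbert space $H$, and let $P$ be the orthogonal projection onto a subspace $V$. As in [1], the Carathéodory and Schur functions of the pair $(U,V)$ are those of the spectral measure of $V$:

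$$F(z)=P(U+z)(U-z)^{-1}\big|_V,\qquad f(z)=z^{-1}\bigl(F(z)-1\bigr)\bigl(F(z)+1\bigr)^{-1}.\tag{1}$$

The definition makes sense for the usual reasons. If $v=(U-z)x\in V$, then $\operatorname{Re}\langle v,F(z)v\rangle=(1-|z|^2)\|x\|^2\ge0$, so $F(z)+1$ is invertible. Also, $z^{-1}(F(z)-1)=2P(U-z)^{-1}|_V$ is regular at $0$.

Let $H=H_L\oplus H_C\oplus H_R$. An *overlapping factorization* of $U$ is an identity

$$U=(U_{LC}\oplus 1_{H_R})(1_{H_L}\oplus U_{CR}),\tag{2}$$

where $U_{LC}$ is unitary on $H_{LC}=H_L\oplus H_C$ and $U_{CR}$ is unitary on $H_{CR}=H_C\oplus H_R$. The main theorem of [1] is the following. All dimensions are arbitrary.

**Theorem 1** ([1, Theorem 2.5]). *Assume (2). Let $V=V_L\oplus H_C\oplus V_R$, where $V_L\subset H_L$ and $V_R\subset H_R$. Let $f$, $f^L$, $f^R$ be the Schur functions of*

$$(U,V),\qquad (U_{LC},\,V_L\oplus H_C),\qquad (U_{CR},\,H_C\oplus V_R).$$

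*Then*

$$f=(1_{V_L}\oplus f^R)(f^L\oplus 1_{V_R}).$$

*In particular, $f=f^Rf^L$ when $V=H_C$.*

### Earlier proofs

Theorem 1 generalizes Khrushchev's formula for orthogonal polynomials on the unit circle [2]. The proof in [1] starts from the realization formula

$$f(z)=P(U-zP^\perp)^{-1}\big|_V,\qquad P^\perp=1-P,\tag{3}$$

of [3, 4], which is proved by a separate resolvent computation. It then passes to first return generating functions, inverts a block triangular operator, and regroups the resulting terms into a product. Grünbaum and Velázquez [5, §6] extend the factorization to operators on Banach spaces, taking a formula of type (3) as the definition.

The shortest earlier route I know uses the connection with unitary colligations pointed out in [5]. It has three steps:

1. Prove (3).
2. Rewrite (3) as a transfer function $A+zB(1-zD)^{-1}C$, and recognize (2) as a product of colligations.
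3. Prove the classical multiplication theorem for transfer functions (see Brodskii [6]). This is done by block triangular inversion, or by chaining the linear equations of the two systems as in Neretin [7, §2].

### What is new

The contribution is a set of simpler proofs.

* **Theorem 1 (§2).** Steps 1 and 2 are not needed, and step 3 reduces to reading off two components of a vector. The only operator algebra is adding and subtracting $U+z$ and $U-z$. Nothing is inverted beyond what appears in definition (1), and no result is quoted.
* **Existence of overlapping factorizations (§3).** This is the other half of the main result of [1]. One orthogonal complement replaces the calculations with partial isometries and traces.
* **Matrix Khrushchev formulas (§§4–5).** These follow from the Szegő recursion by two finite inductions. The proof needs no CMV matrices. It also avoids the case distinction and limiting argument used for Hessenberg matrices in [1, §6], and covers arbitrary orderings in one statement.

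Two ideas are borrowed. Following a vector through two factors is the cascade idea of system theory behind step 3. Describing an operator function by its action on solutions of an eigenvalue equation is standard for Weyl functions; see [8]. The simplification is that definition (1) is already such a description, so the cascade idea applies to it directly.

## 2. Proof of Theorem 1

Fix $z$, and evaluate all functions at $z$. Call $x\in H$ *admissible* for $(U,V)$ if $v=(U-z)x$ lies in $V$. In that case

$$(F+1)v=2PUx,\qquad z^{-1}(F-1)v=2Px.$$

So definition (1) says that

$$\boxed{\,f\,PUx=Px\quad\text{for every admissible }x.\,}\tag{$*$}$$

Since $U-z$ and $F+1$ are onto, these vectors $PUx$ fill $V$. Thus $(*)$ determines $f$.

Now take $x$ admissible for $(U,V)$, and apply the two factors in (2) in turn:

$$x=(x_L,x_C,x_R)\ \longmapsto\ x'=(x_L,c,y_R)\ \longmapsto\ Ux=(y_L,y_C,y_R).$$

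Because $V$ contains $H_C$, admissibility of $x$ means exactly that

$$y_L-zx_L\in V_L\qquad\text{and}\qquad y_R-zx_R\in V_R.$$

Since $U_{LC}(x_L,c)=(y_L,y_C)$, the first condition says that $(x_L,c)$ is admissible for $(U_{LC},V_L\oplus H_C)$. Since $U_{CR}(x_C,x_R)=(c,y_R)$, the second says that $(x_C,x_R)$ is admissible for $(U_{CR},H_C\oplus V_R)$. Applying $(*)$ to these two pairs gives

$$(f^L\oplus1)\,PUx=Px',\qquad (1\oplus f^R)\,Px'=Px.$$

Hence $(1\oplus f^R)(f^L\oplus 1)$ satisfies $(*)$, so it equals $f$. ∎

*Remark.* Formula (3) was not used, but it follows at once. An admissible $x$ satisfies $P^\perp Ux=zP^\perp x$, that is, $(U-zP^\perp)x=PUx$. So $(*)$ gives (3).

## 3. When an overlapping factorization exists

Write $P_L$, $P_{LC}$, and so on for the projections onto $H_L$, $H_{LC}$, and so on. Dimension and rank refer to Hilbert dimension.

**Theorem 2** ([1, Theorem 2.4]). *A unitary $U$ has a factorization (2) if and only if*

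$$P_RUP_L=0\qquad\text{and}\qquad \operatorname{rank}P_{LC}UP_{CR}=\dim H_C.$$

*Given one factorization, all others have factors $U_{LC}(1\oplus U_C)$ and $(U_C^\dagger\oplus1)U_{CR}$, with $U_C$ unitary on $H_C$. The rank condition can be omitted if $H_L$ or $H_R$ is finite-dimensional.*

**Proof.** A unitary that fixes a subspace pointwise preserves its orthogonal complement. So, writing $U=A\,(A^\dagger U)$, a factorization (2) is the same thing as a unitary $A$ on $H$ with

$$A=U\ \text{ on }H_L,\qquad A=1\ \text{ on }H_R.$$

This requires $UH_L\perp H_R$, which is the condition $P_RUP_L=0$. Assume it, and define $M$ by

$$H=UH_L\oplus M\oplus H_R.$$

Choosing $A$ now amounts to choosing a unitary $H_C\to M$. One exists exactly when $\dim M=\dim H_C$. Any two differ by a unitary $U_C$ on $H_C$, which gives the uniqueness statement.

Taking the orthogonal complements of $UH_L$ and of $H_R$ gives

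$$UH_C\oplus UH_R=M\oplus H_R,\qquad H_L\oplus H_C=UH_L\oplus M.$$

By the first identity, $P_{LC}UP_{CR}$ has range $M$, so the rank condition says $\dim M=\dim H_C$. If $H_R$ or $H_L$ is finite-dimensional, this equality follows by cancelling that finite dimension in the first or second identity, respectively. ∎

## 4. Khrushchev's formula for matrix measures

The main application in [1] is the matrix version of Khrushchev's formula, a problem raised in [9]. It too follows from $(*)$.

### Setting and standard facts

Let $\mu$ be a positive $d\times d$ matrix measure on the unit circle with total mass $1$. Assume it is non-trivial, meaning that every nonzero vector polynomial has positive norm. Let $H=L^2(\mu)$ be the space of $\mathbb C^d$-valued functions, and let $U$ be multiplication by the variable $t$. Let $\mathcal P_n\subset H$ consist of the polynomials of degree at most $n$, with $\mathcal P_{-1}=\{0\}$.

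For a matrix function $\psi$ and $x\in H$, put $\langle\psi,x\rangle=\int\psi^\dagger\,d\mu\,x$. Suppose the columns of $\psi$ form an orthonormal basis of $V$. Then $Px$ has coordinates $\langle\psi,x\rangle$, and $F(z)$ has matrix $\int\frac{t+z}{t-z}\,\psi^\dagger d\mu\,\psi$. So the Schur function of $(U,V)$ is that of the measure $\psi^\dagger d\mu\,\psi$.

Let $\varphi_n^L,\varphi_n^R$ be the left and right orthonormal polynomials, normalized as in [1, 9]. For $|t|=1$ put

$$p_n(t)=\varphi_n^R(t),\qquad q_n(t)=t^n\varphi_n^L(t)^\dagger .$$

We use only the following basic facts from [9].

*Orthogonality.* We have $p_0=q_0=1$. The columns of $p_n$ form an orthonormal basis of $\mathcal P_n\ominus\mathcal P_{n-1}$. Those of $q_n$ form one of $\mathcal P_n\ominus t\mathcal P_{n-1}$.

*The Szegő recursion.* The Verblunsky coefficients $\alpha_n$ satisfy $\|\alpha_n\|<1$ and

$$p_{n+1}\rho_n^R=tp_n-q_n\alpha_n^\dagger,\qquad q_{n+1}\rho_n^L=q_n-tp_n\alpha_n,\tag{4}$$

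where $\rho_n^L=(1-\alpha_n^\dagger\alpha_n)^{1/2}$ and $\rho_n^R=(1-\alpha_n\alpha_n^\dagger)^{1/2}$.

*The Schur step.* For a matrix Schur function $g$ with $\beta=g(0)$ and $\|\beta\|<1$, put

$$Sg=z^{-1}(1-\beta\beta^\dagger)^{-1/2}(g-\beta)(1-\beta^\dagger g)^{-1}(1-\beta^\dagger\beta)^{1/2}.\tag{5}$$

For fixed $\beta$, this is a bijection from the Schur functions with value $\beta$ at $0$ onto all Schur functions.

The *iterates* are defined by $f_{n+1}=Sf_n$, where $f_0$ is the Schur function of $\mu$. The *inverse iterate* $b_n$ has Schur parameters $(-\alpha_{n-1}^\dagger,\dots,-\alpha_0^\dagger,1)$. In other words, $b_0=1$, $b_{n+1}(0)=-\alpha_n^\dagger$ and $Sb_{n+1}=b_n$.

### Two inductions

For $x\in H$ put

$$u_n=\langle p_n,x\rangle,\qquad v_n=\langle q_n,Ux\rangle,\qquad w_n=\langle p_n,Ux\rangle .$$

Pairing (4) with $Ux$ gives

$$\rho_n^Rw_{n+1}=u_n-\alpha_nv_n,\qquad \rho_n^Lv_{n+1}=v_n-\alpha_n^\dagger u_n.\tag{6}$$

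Using $\alpha_n\rho_n^L=\rho_n^R\alpha_n$ and its adjoint, we can solve for $u_n$ and $v_n$:

$$w_{n+1}+\alpha_nv_{n+1}=\rho_n^Ru_n,\qquad \alpha_n^\dagger w_{n+1}+v_{n+1}=\rho_n^Lv_n.\tag{7}$$

**Lemma 3.** *Let $x\in H$ and $r=(U-z)x$.*

*(a) If $r\in\mathcal P_n$, then $u_n=f_n(z)v_n$.*

*(b) If $r\perp\mathcal P_{n-1}$, then $v_n=b_n(z)w_n$.*

**Proof.** (a) For $n=0$ this is $(*)$ with $V=\mathcal P_0$. Assume it for $n$, for all $z$ and $x$.

First take $z=0$ and $x=U^{-1}q_na$ with $a\in\mathbb C^d$. Then $v_n=a$ and $w_{n+1}=0$, so $u_n=\alpha_na$ by (6). Hence $f_n(0)=\alpha_n$, which is Geronimus' theorem. In particular, $f_{n+1}$ is defined.

Now let $r\in\mathcal P_{n+1}$. By orthogonality, adding an element of $\mathcal P_n$ to $x$ changes neither $u_{n+1}$ nor $v_{n+1}$. After subtracting $(r(t)-r(z))/(t-z)$ from $x$, we may therefore assume that $r$ is constant. Then $w_{n+1}=zu_{n+1}$, and $u_n=f_nv_n$ by induction. So (6) becomes

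$$z\rho_n^Ru_{n+1}=(f_n-\alpha_n)v_n,\qquad \rho_n^Lv_{n+1}=(1-\alpha_n^\dagger f_n)v_n.$$

By (5), $u_{n+1}=f_{n+1}v_{n+1}$ for $z\neq0$. The case $z=0$ follows by continuity with $r$ fixed.

(b) For $n=0$ this says $v_0=w_0$, which is true. Assume it for $n$, and let $r\perp\mathcal P_n$. Then $w_n=zu_n$, so $v_n=zb_nu_n$. By (5),

$$zb_n=(\rho_n^L)^{-1}(b_{n+1}+\alpha_n^\dagger)(1+\alpha_nb_{n+1})^{-1}\rho_n^R.$$

Hence $a=(1+\alpha_nb_{n+1})^{-1}\rho_n^Ru_n$ satisfies

$$a+\alpha_nb_{n+1}a=\rho_n^Ru_n,\qquad \alpha_n^\dagger a+b_{n+1}a=\rho_n^Lv_n.$$

Since $\|\alpha_n\|<1$, the system (7) has only one solution $(w_{n+1},v_{n+1})$. Thus $w_{n+1}=a$ and $v_{n+1}=b_{n+1}a$. ∎

For $d=1$, part (a) is a form of the Peherstorfer–Steinbauer formula for $f_n$ in terms of functions of the second kind, and part (b) corresponds to the identity $b_n=p_n/q_n$. See [10] for both.

**Theorem 4** ([1, Theorem 4.3]). *The Schur function of $(\varphi_n^R)^\dagger d\mu\,\varphi_n^R$ is $f_nb_n$. The Schur function of $\varphi_n^L\,d\mu\,(\varphi_n^L)^\dagger$ is $b_nf_n$.*

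**Proof.** The two measures are $p_n^\dagger d\mu\,p_n$ and $q_n^\dagger d\mu\,q_n$.

If $x$ is admissible for $V=\mathcal P_n\ominus\mathcal P_{n-1}$, both parts of Lemma 3 apply to $x$:

$$\langle p_n,x\rangle=f_n\langle q_n,Ux\rangle=f_nb_n\langle p_n,Ux\rangle .$$

If $x$ is admissible for $V=\mathcal P_n\ominus t\mathcal P_{n-1}$, part (b) applies to $U^{-1}x$ and part (a) applies to $x$:

$$\langle q_n,x\rangle=b_n\langle p_n,x\rangle=b_nf_n\langle q_n,Ux\rangle .$$

In each case $(*)$ identifies the Schur function. ∎

## 5. Several consecutive polynomials

The same argument gives both generalized Khrushchev formulas of [1] at once. We allow the general "snake-shaped" orderings studied for scalar measures by Cruz-Barroso and Delvaux [11].

Fix $0\le j\le k$, and give each index $n\in\{j,\dots,k\}$ a type, R or L. Let $m_n$ be the number of indices of type L among $j,\dots,n$, with $m_{j-1}=0$. Put

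$$\psi_n=t^{-m_n}p_n\quad\text{(type R)},\qquad \psi_n=t^{-m_n}q_n\quad\text{(type L)}.$$

Call the summands of $\bigoplus_{n=j}^k\mathbb C^d$ *sites*. Define the following operators, each equal to the identity on the sites not mentioned:

* $G_{j-1}$ acts as $b_j$ on site $j$.
* For $j\le n<k$, $G_n$ acts on sites $n,n+1$ as $\begin{pmatrix}\alpha_n&\rho_n^R\\ \rho_n^L&-\alpha_n^\dagger\end{pmatrix}$. This is $\Theta(\alpha_n)^\dagger$ in the notation of [1].
* $G_k$ acts as $f_k$ on site $k$.

Form a product $T$ as follows. Start with $G_{j-1}$. For $n=j,\dots,k$ in turn, multiply by $G_n$ on the left if $n$ has type R, and on the right if $n$ has type L.

**Theorem 5.** *The Schur function of the block measure $(\psi_i^\dagger\,d\mu\,\psi_n)_{i,n=j}^k$ is $T$.*

**Proof.** The columns of $\psi_n$ form an orthonormal basis of $t^{-m_n}\mathcal P_n\ominus t^{-m_{n-1}}\mathcal P_{n-1}$. Together they form one of

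$$V=t^{-m_k}\mathcal P_k\ominus\mathcal P_{j-1}.$$

Let $x$ be admissible for $(U,V)$, and put $x_n=U^{m_n}x$. We now display the vector at which $u_n,v_n,w_n$ are evaluated. Lemma 3(b), equations (6)–(7), and Lemma 3(a) give, respectively,

$$\begin{aligned}
G_{j-1}&:\ w_j(x_{j-1})\mapsto v_j(x_{j-1}),\\
G_n&:\ \bigl(v_n(x_n),\,w_{n+1}(x_n)\bigr)\mapsto\bigl(u_n(x_n),\,v_{n+1}(x_n)\bigr)\qquad(j\le n<k),\\
G_k&:\ v_k(x_k)\mapsto u_k(x_k).
\end{aligned}\tag{8}$$

Only $G_{n-1}$ and $G_n$ touch site $n$. If $n$ has type R, then $x_n=x_{n-1}$, and the site-$n$ entries in (8) form the chain

$$\langle\psi_n,Ux\rangle=w_n(x_{n-1})\ \xrightarrow{G_{n-1}}\ v_n(x_{n-1})=v_n(x_n)\ \xrightarrow{G_n}\ u_n(x_n)=\langle\psi_n,x\rangle .$$

If $n$ has type L, then $x_n=Ux_{n-1}$, and they form the chain

$$\langle\psi_n,Ux\rangle=v_n(x_n)\ \xrightarrow{G_n}\ u_n(x_n)=w_n(x_{n-1})\ \xrightarrow{G_{n-1}}\ v_n(x_{n-1})=\langle\psi_n,x\rangle .$$

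In both cases this is the order in which the two factors act in $T$. So when the factors of $T$ are applied successively to $PUx$, each receives the input listed in (8), and the final output is $Px$. By $(*)$, $T$ is the Schur function. ∎

A common power of $t$ in the $\psi_n$ does not affect the measure, so Theorem 5 contains the following results of [1].

* With all types R, the measure is $\bigl((\varphi_i^R)^\dagger d\mu\,\varphi_n^R\bigr)$ and $T=G_k\cdots G_jG_{j-1}$. With all types L, it is $\bigl(\varphi_i^L\,d\mu\,(\varphi_n^L)^\dagger\bigr)$ and $T=G_{j-1}G_j\cdots G_k$. These are the Hessenberg formulas [1, Theorem 6.1]. Whether polynomials are dense in $L^2(\mu)$ plays no role in our proof.
* With even indices of type L and odd indices of type R, the $\psi_n$ are the CMV functions $\chi_n$ of [1], up to a common power of $t$. Then $T=\bigl(\prod_{n\text{ odd}}G_n\bigr)\bigl(\prod_{n\text{ even}}G_n\bigr)$. Exchanging the parities gives the other CMV basis. These are the CMV formulas [1, Theorem 4.4].

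The variants in [1] for finite and doubly infinite coefficient sequences are deduced there from Theorem 1. Those deductions apply unchanged and are not repeated here.
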